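\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{method}{Method}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bF}{\mathbf F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\rank}{rank}

\title[Direct reconstruction of $H^1$ conductivities]
{Direct regularized reconstruction of $H^1$ conductivities in three dimensions}
\author{Claude}
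\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The classical reconstruction method for the three-dimensional Calder\'on problem
solves a boundary integral equation at large complex frequencies. We show that
this equation need not be uniquely solvable. It fails at some frequency for a
smooth conductivity, and at arbitrarily large frequencies for a conductivity that
belongs to $H^s$ for all $s<3/2$. We then give a direct method that does not
depend on solvability. The scattering transform is arranged as an operator on a
circle of frequencies, its large singular values are damped, and the result is
averaged. This gives an admissible regularization strategy for bounded, uniformly
positive $H^1$ conductivities that equal one near the boundary. On bounded subsets
of $H^s$, for any $s>1$, it gives a logarithmic convergence rate and a logarithmic
stability estimate. The conductivities need not be continuous.
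\end{abstract}

\maketitle

\section{Introduction}

In Electrical Impedance Tomography (EIT) the inside of a conducting body is imaged
from voltages and currents on its surface. The mathematical model is due to
Calder\'on \cite{Cal}. Let $\Omega\subset\R^3$ be a bounded domain and let $\gamma$
be a bounded, uniformly positive conductivity. A boundary voltage
$f\in H^{1/2}(\partial\Omega)$ produces the potential $u\in H^1(\Omega)$ with
\[
 \nabla\cdot(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\]
The data are the Dirichlet-to-Neumann map
$\Lambda_\gamma f=\gamma\partial_\nu u|_{\partial\Omega}$. One asks whether
$\Lambda_\gamma$ determines $\gamma$, and how to compute $\gamma$ from a noisy
version of it.

Uniqueness was proved with complex geometrical optics (CGO) solutions for smooth
conductivities in \cite{SU}. It was extended to $C^1$, Lipschitz and $W^{1,3}$
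conductivities in \cite{HT,CR,Hab}. Very recently Chen, Jiang, Liu and Tao
\cite{CJLT1,CJLT2} reached $H^1\cap L^\infty$, and results for H\"older classes are
given in \cite{CJLT2,Liu}. Some regularity is needed, since uniqueness fails in
$L^\infty$ \cite{OAI} and in $W^{s,p}$ with $sp<1/2$ \cite{CJLT2}.

Reconstruction and stability are known under much stronger hypotheses. The direct
method of Nachman and Novikov \cite{Nac88,Nov} has been extended to $C^1$ and
Lipschitz conductivities \cite{GZ,CGR}, and to classes with about $3/2$ derivatives
\cite{Tar}. Logarithmic stability goes back to \cite{Ale}, with lower regularity in
\cite{CGRe,Tar}, and the logarithm cannot be avoided \cite{Man}. In all these
results the conductivity is continuous. Knudsen and Rasmussen \cite{KR} turned the
direct method into a regularization strategy for $C^2$ conductivities, following
the planar theory of \cite{KLMS}. In the plane, reconstruction is known even for
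$\log\gamma\in\dot H^1$ \cite{NRT}.

The direct method needs a boundary integral operator $B$, which depends on a
complex frequency $\zeta$, to be invertible. Frequencies where it is not are called
\emph{exceptional}. In the plane there are none \cite{Nac96}. In three dimensions
they are absent for large and for small $|\zeta|$ if $\gamma$ is smooth
\cite{SU,CKS}, and their possible presence is a main difficulty in \cite{KR}. The
uniqueness proof in $H^1$ avoids them by discarding part of the incident waves. The
discarded part depends on the unknown conductivity, so this gives no reconstruction
formula.

In this paper we show that exceptional frequencies exist, and we give a direct
method that works in their presence. We make the following assumptions.

\begin{assumption}
The domain $\Omega$ has smooth boundary and is contained in the unit ball of $\R^3$.
\end{assumption}

\begin{assumption}[Parameter and data space]
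Let $\Pi>1$ and $0<\rho<1$. The forward map $F:\gamma\mapsto\Lambda_\gamma$ is
considered on the set $D(F)$ of $\gamma\in H^1(\Omega)$ with
\[
 \Pi^{-1}\le\gamma\le\Pi,\qquad \|\nabla\log\gamma\|_{L^2}\le\Pi,\qquad
 \gamma(x)=1\ \text{ if }\operatorname{dist}(x,\partial\Omega)<\rho .
\]
We set $\gamma=1$ outside $\Omega$ and write $g=\frac12\log\gamma$. The data space
$Y$ consists of all bounded operators
$H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$.
\end{assumption}

Noisy data at level $\eps$ are operators $\Lambda^\eps_\gamma\in Y$ with
$\|\Lambda^\eps_\gamma-\Lambda_\gamma\|_Y\le\eps$. We use the terminology of
\cite{KLMS,KR}, with $L^2$ in place of $L^\infty$. Continuous maps
$\cR_\alpha:Y\to L^2(\Omega)$, $\alpha>0$, form a \emph{regularization strategy} if
$\cR_\alpha\Lambda_\gamma\to\gamma$ as $\alpha\to0$ for each $\gamma\in D(F)$. The
strategy is \emph{admissible} if there is a rule $\alpha(\eps)\to0$ such that, for
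each $\gamma\in D(F)$, we have $\cR_{\alpha(\eps)}\Lambda^\eps_\gamma\to\gamma$ as
$\eps\to0$, uniformly over the noisy data. Errors are measured by
\[
 \omega_\gamma(t)=t+\sup_{|y|\le t}\|\nabla g(\cdot+y)-\nabla g\|_{L^2(\R^3)},
\]
which tends to zero with $t$ for every $\gamma\in D(F)$.

\begin{theorem}\label{thm:main}
Method \ref{method} below has the following properties.
\begin{enumerate}
\item[(a)] With the parameters \eqref{eq:para}, it is an admissible regularization
strategy on $D(F)$. The rule $\alpha(\eps)$ depends only on $\eps$, and
\[
 \|\cR_{\alpha(\eps)}\Lambda^\eps_\gamma-\gamma\|_{L^2(\Omega)}
 \le C\,\omega_\gamma(\alpha(\eps))\qquad\text{for all }\gamma\in D(F).
\]
\item[(b)] Let $1<s\le3/2$ and $\beta=(s-1)^3/24$. With the parameters
\eqref{eq:parb}, its $L^2$ error is at most $C|\log\eps|^{-\beta}$ for all
$0<\eps\le1/2$ and all $\gamma\in D(F)$ with $\|g\|_{H^s}\le\Pi$. Any two such
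conductivities with $\|\Lambda_{\gamma_1}-\Lambda_{\gamma_2}\|_Y\le\eps$ satisfy
\[
 \|\gamma_1-\gamma_2\|_{L^2(\Omega)}\le C|\log\eps|^{-\beta}.
\]
\end{enumerate}
The constants depend only on $\Omega$, $\Pi$, $\rho$ and, in \textup{(b)}, on $s$.
\end{theorem}

\begin{theorem}\label{thm:exc}
\begin{enumerate}
\item[(a)] There is a smooth conductivity, equal to one near $\partial\Omega$, that
has an exceptional frequency.
\item[(b)] There is a bounded conductivity $\gamma\ge1$, equal to one near
$\partial\Omega$ and belonging to $H^s(\Omega)$ for all $s<3/2$, whose set of
exceptional frequencies is unbounded.
\end{enumerate}
\end{theorem}

To our knowledge, Theorem \ref{thm:main} gives the first reconstruction method and
the first explicit stability estimate in three dimensions at this regularity, and
Theorem \ref{thm:exc} gives the first exceptional frequencies for a conductivity.
The second theorem shows that the solvability on which \cite{Nac88,KR} rest is
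false in the class covered by the first.

Three ideas are taken from \cite{CJLT1,CJLT2}, see also \cite{Liu}: smoothing
$\log\gamma$ before the Liouville substitution, allowing errors of small rank, and
averaging trace norms over directions and radii. The new ingredients are a
nonlinear damping of the scattering transform that removes the unknown error of
small rank using only the data, a bound on that rank from Cwikel's inequality, and
an averaging over scales that makes the parameter choice independent of $\gamma$.

The results have limits. Conductivities such as $2+\sin\log|x-x_0|$, suitably cut
off, are covered. Jumps across surfaces are not in $H^1$, so the piecewise constant
phantom of \cite{KR} is not covered. The exponent $\beta$ is not claimed to be
optimal, and the rule in (a) tends to zero extremely slowly.

We write $\|\cdot\|_\tr$ and $\|\cdot\|_\HS$ for the trace and Hilbert--Schmidt
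norms, $\|\cdot\|_p$ for the $L^p$ norm, and $\hat f(k)=\int e^{-ik\cdot x}f\,dx$.
Pairings are antilinear in the second argument. We fix an even, nonnegative
$\eta\in C_c^\infty(B(0,1))$ with integral one and put
$f_\nu=f*\nu^3\eta(\nu\,\cdot)$. In Sections \ref{sec:method}--\ref{sec:strategy}
the letters $c,C$ denote positive constants depending only on $\Omega,\Pi,\rho,\eta$.

Section \ref{sec:method} states the method. Section \ref{sec:sat} contains the
estimates for the boundary integral equation and the scattering transform. Theorem
\ref{thm:main} is proved in Section \ref{sec:strategy} and Theorem \ref{thm:exc} in
Section \ref{sec:exc}.

\section{The full non-linear reconstruction method}\label{sec:method}

Fix $\tau>0$ and a unit vector $a$. The symbol of
$-e^{-\tau a\cdot x}\Delta e^{\tau a\cdot x}$ is
\[
 p(\xi)=|\xi|^2-\tau^2-2i\tau a\cdot\xi .
\]
Faddeev's Green's function $G_\tau$ is $e^{\tau a\cdot x}$ times the inverse Fourier
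transform of $1/p$. It is the same for all frequencies $\zeta=\tau(b-ia)$ with $b$
in the circle $S_a=\{b\in S^2:b\perp a\}$. Let $x'$ be the component of $x$
orthogonal to $a$. A Fourier transform in $x'$ gives the standard formula
\begin{equation}\label{eq:faddeev}
 G_\tau(x)=\frac1{4\pi|x|}-\Gamma_\tau(x),\qquad
 \Gamma_\tau(x)=\frac1{4\pi}\int_0^\tau e^{t\,a\cdot x}J_0(t|x'|)\,dt .
\end{equation}
Let $\mathcal S:H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$ be the single
layer operator of $G_\tau$. By \eqref{eq:faddeev}, $\|\mathcal S\|\le Ce^{3\tau}$.
The boundary integral operator of \cite{Nac88,KR} is
\[
 B=I+\mathcal S\cL,\qquad \cL=\Lambda_\gamma-\Lambda_1 .
\]
Since $\gamma=1$ near $\partial\Omega$, the operator $\cL$ is smoothing and $B-I$ is
compact.

Give $S_a$ its arclength measure and define, for $\varphi\in L^2(S_a)$,
\[
 \cH\varphi(x)=\tau^{1/2}\int_{S_a}e^{i\tau b\cdot x}\varphi(b)\,db,\qquad
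 E_\pm\varphi=\big(e^{\pm\tau a\cdot x}\cH\varphi\big)\big|_{\partial\Omega}.
\]
The functions $e^{\pm\tau a\cdot x}\cH\varphi$ are harmonic. As maps into
$H^{1/2}(\partial\Omega)$ the operators $E_\pm$ satisfy
$\|E_\pm\|_\HS\le Ce^{2\tau}$. If $B$ is invertible, then $E_-^*\cL B^{-1}E_+$ is an
operator on $L^2(S_a)$. Its kernel at $(b',b)$ is $\tau\,\mathbf t(k,\zeta)$, where
$\mathbf t$ is the usual scattering transform and
\[
 k=\tau(b'-b),\qquad \zeta=\tau(b-ia).
\]
For smooth $\gamma$ and large $\tau$, the transform $\mathbf t(k,\zeta)$ is close to
$\hat q(k)$, where $q=\Delta g+|\nabla g|^2$. For a compactly supported distribution
$f$ we therefore introduce $\bQ(f)=\cH^*f\cH$, the operator with kernel
$\tau\hat f(k)$.

If $a$ is uniformly distributed, then $k$ is isotropic and $|k|=2\tau\sin(\theta/2)$
with $\theta$ uniform in $[0,\pi]$. Hence, for any nonnegative or integrable
integrand,
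\begin{equation}\label{eq:density}
 \frac1{4\pi}\int_{S^2}\iint_{S_a\times S_a}\Phi(k)\,db\,db'\,da
 =\frac1\tau\int_{|k|<2\tau}\frac{\Phi(k)\,dk}{|k|^2\sqrt{1-|k|^2/4\tau^2}} .
\end{equation}
For $\kappa\ge1$ and $x\in\Omega$, let $\bF_x$ be the operator on $L^2(S_a)$ with
kernel
\[
 \bF_x(b,b')=\tfrac12|b+b'|\,|k|^2\,\hat\eta(k/\kappa)\,e^{ik\cdot x}.
\]
Since $\frac12|b+b'|=\sqrt{1-|k|^2/4\tau^2}$, formula \eqref{eq:density} and
Schur's test give
\begin{equation}\label{eq:inversion}
 \frac1{4\pi}\int_{S^2}\tr\big(\bQ(f)\bF_x\big)\,da
 =\int_{|k|<2\tau}\hat f(k)\hat\eta(k/\kappa)e^{ik\cdot x}\,dk,
 \qquad \|\bF_x\|\le \frac{C\kappa^3}{\tau} .
\end{equation}

For a bounded operator $X$ on a Hilbert space and $M>0$ we define
\[
 \sigma_M(X)=X(I+M^{-2}X^*X)^{-1},\qquad
 X^\dagger=(X^*X+\mu^2)^{-1}X^*,\quad \mu=e^{-6\tau}.
\]
We call $\sigma_M(X)$ the \emph{saturation} of $X$. It nearly preserves singular
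values much smaller than $M$ and damps the large ones. Note that
$X^\dagger=\mu^{-2}\sigma_\mu(X^*)$.

The parameters of the method are a resolution $\kappa\ge1$ and a finitely supported
probability measure $\varpi$ on pairs $(N,\nu)$ with $N\ge\nu\ge\kappa^8$. For fixed
$N$, let $\E$ be the uniform average over $\tau\in[N/2,N]$ and $a\in S^2$. Let
$\lambda(V)$ be the lowest Dirichlet eigenvalue of $-\Delta+V$ in $\Omega$, and put
$\lambda_*=\lambda(0)/(2\Pi^2)$.

\begin{method}\label{method}
Saturated CGO reconstruction from $\Lambda^\eps_\gamma\in Y$.
\begin{description}
\item[Step 1] Put $\cL^\eps=\Lambda^\eps_\gamma-\Lambda_1$. For each $\tau$ and $a$
compute
\[
 \bT^\eps=E_-^*\,\cL^\eps\,(I+\mathcal S\cL^\eps)^\dagger E_+ .
\]
\item[Step 2] For $x\in\Omega$ compute
\[
 q^\eps(x)=(2\pi)^{-3}\operatorname{Re}\int
 \E\,\tr\big(\sigma_{\nu^3}(\bT^\eps)\,\bF_x\big)\,d\varpi(N,\nu).
\]
\item[Step 3] Solve
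\[
 \big(-\Delta+q^\eps+(\lambda_*-\lambda(q^\eps))_+\big)w=0\ \text{ in }\Omega,
 \qquad w=1\ \text{ on }\partial\Omega .
\]
Truncate $w$ to $[\Pi^{-1/2},\Pi^{1/2}]$ and let
$\cR_{\kappa,\varpi}\Lambda^\eps_\gamma$ be the square of the result.
\end{description}
\end{method}

The shift in Step 3 only serves to define the method on all of $Y$. No forward
problem for a candidate conductivity is solved.

\section{Regularized reconstruction by saturation}\label{sec:sat}

The following lemma says that saturation turns an error of small rank, however
large, into an error of small trace norm.

\begin{lemma}\label{lem:sat}
Let $X$ and $X'$ be bounded operators on a Hilbert space.
\begin{enumerate}
\item[(i)] $\|\sigma_M(X)\|\le M/2$ and $\|\sigma_M(X)-\sigma_M(X')\|\le\|X-X'\|$.
\item[(ii)] If $X-X'=X_1+X_2$, then
$\|\sigma_M(X)-\sigma_M(X')\|_\tr\le2\|X_1\|_\tr+4M\rank X_2$.
\item[(iii)] $\|\sigma_M(X)-X\|_\tr\le\|X\|_\HS^2/(2M)$.
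\end{enumerate}
\end{lemma}

\begin{proof}
Saturation replaces a singular value $t$ by $M^2t/(M^2+t^2)$. This gives the first
bound in (i). It also gives (iii), because $t^3/(M^2+t^2)\le t^2/(2M)$. Let
$\widetilde X=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, which is
self-adjoint. Then $\sigma_M(X)$ is the upper right block of
$\frac12M^2\sum_\pm(\widetilde X\pm iM)^{-1}$. By the resolvent identity,
$\sigma_M(X)-\sigma_M(X')$ is a block of
$\frac12\sum_\pm C_\pm(\widetilde X-\widetilde X')C'_\pm$ with contractions
$C_\pm,C'_\pm$. So its norm is at most $\|X-X'\|$, its trace norm is at most
$2\|X-X'\|_\tr$, and its rank is at most $4\rank(X-X')$. Its norm is also at most
$M$. For (ii), apply these facts to the pairs $(X,X'+X_2)$ and $(X'+X_2,X')$.
\end{proof}

For the rest of this section we fix $\gamma\in D(F)$, $N\ge4/\rho$,
$\tau\in[N/2,N]$ and $a\in S^2$. The small parameter is the energy of $g$ near the
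frequency $N$,
\[
 \delta^2=\delta_N^2=\int\min\Big(\frac{|k|}N,\frac N{|k|}\Big)|k|^2|\hat g(k)|^2\,dk\le C .
\]

\subsection{The conjugated equation}

Put $r=g-g_N$ and $D_\pm=\nabla\pm\tau a$. Both $g_N$ and $r$ are compactly
supported in $\Omega$. For $v,\phi\in H^1(\Omega)$, an integration by parts gives
\begin{equation}\label{eq:liouville}
 \int_\Omega\gamma\nabla(e^{\tau a\cdot x-g_N}v)\cdot
 \overline{\nabla(e^{-\tau a\cdot x-g_N}\phi)}
 =\int_\Omega D_+v\cdot\overline{D_-\phi}+\mathcal V(v,\phi),
\end{equation}
where
\[
 \mathcal V(v,\phi)=\int(\Delta g_N+|\nabla g_N|^2)v\bar\phi
 +\int(e^{2r}-1)(D_+v-v\nabla g_N)\cdot\overline{(D_-\phi-\phi\nabla g_N)} .
\]
With $\sD v=(v,\tau^{-1}\nabla v)$ we can write
$\mathcal V(v,\phi)=\int W\sD v\cdot\overline{\sD\phi}$ for a $4\times4$ matrix
function $W$ with compact support in $\Omega$. We split $W=W_1+W_2$, where $W_1$
represents the terms that are linear in $g$,
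\begin{equation}\label{eq:linear}
 \int W_1\sD v\cdot\overline{\sD\phi}
 =\int\Delta g_N\,v\bar\phi+2\int r\,D_+v\cdot\overline{D_-\phi}.
\end{equation}
Let $e_0$ be the matrix that represents $v\bar\phi$, and put
$\chi(k)=\min(|k|,N)^2|\hat g(k)|$.

\begin{lemma}\label{lem:W}
We have $|\widehat{W_1}|\le C\chi$, $|W|\le CN^2$ and
\begin{gather}
 \int\chi(k)^2\Big(\frac1{|k|}+\frac1N\Big)dk\le CN\delta^2,\label{eq:chi}\\
 \|W_1\|_2+\|W_2\|_2\le CN\delta,\qquad
 \|W_2-|\nabla g_N|^2e_0\|_1\le C\delta,\qquad \|W_2\|_1\le C .\label{eq:W}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{eq:chi} follows from the definition of $\delta$. Since $\eta$ is
even, the Fourier transforms of $\nabla^2g_N$ and $N^2r$ are bounded by $C\chi$.
This gives the claims on $W_1$, and $\|\nabla^2g_N\|_2+N^2\|r\|_2\le CN\delta$.
Since $g$ is bounded, we have $|r|\le C$, $|\nabla g_N|\le CN$ and
$|\nabla^2g_N|\le CN^2$. Hence $|W|\le CN^2$ and
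\[
 |W_2-|\nabla g_N|^2e_0|\le C\big(N^2r^2+N|r||\nabla g_N|\big).
\]
The $L^1$ bounds follow from $N\|r\|_2\le C\delta$ and $\|\nabla g_N\|_2\le C$. The
$L^2$ bound on $W_2$ follows from
$\|\nabla g_N\|_4^2\le C\|g_N\|_\infty\|\nabla^2g_N\|_2$ and $\|r^2\|_2\le C\|r\|_2$.
\end{proof}

Let $A$ and $U$ be the Fourier multipliers with symbols $|p|^{-1/2}$ and $p/|p|$.
Then $U$ is unitary on $L^2(\R^3)$ and $1/p$ is the symbol of $AU^*A$. We set
\[
 \sA=\sD A,\qquad \sH=\sD\cH,\qquad K=\sA^*W\sA .
\]
The symbol $m$ of $\sA$ satisfies $|m|^2=(1+|\xi|^2/\tau^2)/|p|$, so $|m|\le C/N$
for $|\xi|\ge2\tau$. The set $\{|p|<t\}$ lies in a slab of width $t/\tau$, and each
slice orthogonal to $a$ has area at most $2\pi t$. Thus
\begin{equation}\label{eq:level}
 |\{|p|<t\}|\le2\pi t^2/\tau\qquad(t>0).
\end{equation}
We use the following case of Cwikel's theorem \cite{Cwi}. \emph{Suppose that
$f\in L^4(\R^3)$ and $|\{|\psi|>t\}|\le Lt^{-4}$ for all $t>0$. Then the product of
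the multiplication by $f$ and the Fourier multiplier with symbol $\psi$ is compact,
and at most $C\theta^{-4}L\|f\|_4^4$ of its singular values exceed $\theta$.}

Let $P_h$ be the Fourier projection onto $\{|\xi|>C_0\tau\}$ and put $P_l=I-P_h$.
The constant $C_0\ge2$ is fixed in the next proof. By \eqref{eq:level} and Cwikel's
theorem, for $V\in L^2$ and $\theta>0$,
\begin{equation}\label{eq:cwikel}
 |V|^{1/2}\sA P_l=(\text{norm}\le\theta)
 +\big(\text{rank}\le C\theta^{-4}N^{-1}\|V\|_2^2\big).
\end{equation}
The same argument shows that $\sA:L^2(\R^3)\to L^2(\Omega)^4$ has norm at most $C$.

\begin{lemma}\label{lem:inverse}
We have $U+K=Z^{-1}+R$, where $\|Z\|\le C$ and $\rank R\le CN\delta^2$.
\end{lemma}

\begin{proof}
Let $y=P_hy$ and $v=Ay\in H^1(\R^3)$. Since $e^{2r}\ge\Pi^{-2}$,
\begin{align*}
 \operatorname{Re}\langle(U+K)y,y\rangle
 &=\operatorname{Re}\Big(\int_{\R^3}D_+v\cdot\overline{D_-v}+\mathcal V(v,v)\Big)\\
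 &\ge\Pi^{-2}\|\nabla v\|_2^2-CN\|v\|_2\|\nabla v\|_2-CN^2\|v\|_2^2 .
\end{align*}
We have $\|v\|_2\le(C_0\tau)^{-1}\|\nabla v\|_2$. So we can fix $C_0$ such that the
right side is at least $c\|y\|_2^2$. The operator $U+P_hKP_h$ commutes with $P_h$ and
is unitary on the range of $P_l$. It is therefore invertible, and its inverse has
norm at most $C$.

Write $W=|W|^{1/2}\Theta|W|^{1/2}$, where $|W|$ is the matrix norm and
$|\Theta|\le1$. Put $K_j=|W|^{1/2}\sA P_j$ for $j=l,h$. Then $\|K_h\|\le C$ and
\[
 K-P_hKP_h=K_l^*\Theta K_l+K_l^*\Theta K_h+K_h^*\Theta K_l .
\]
By \eqref{eq:W} and \eqref{eq:cwikel}, for $\theta\le1$ this is the sum of an
operator of norm at most $C\theta$ and an operator of rank at most
$C\theta^{-4}N\delta^2$. Take for $\theta$ a small constant and absorb the first
part by a Neumann series.
\end{proof}

\subsection{The perturbed boundary integral equation}

We now relate the computed operator $\bT^\eps$ to the equation in the interior. Put
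\[
 X=\sA^*W\sH,\qquad X'=\sA^*W^*\sH .
\]

\begin{lemma}\label{lem:bie}
For all noisy data at level $\eps\ge0$,
\[
 \bT^\eps=\sH^*W\sH-X'^*ZX+\big(\text{trace norm}\le C+C\eps e^{19N}\big)
 +\big(\text{rank}\le CN\delta^2\big).
\]
\end{lemma}

\begin{proof}
Let $f\in H^{1/2}(\partial\Omega)$, let $u$ be the corresponding potential, and put
$v=e^{-\tau a\cdot x+g_N}u$. By \eqref{eq:liouville}, every harmonic
$\psi\in H^1(\Omega)$ satisfies
\begin{equation}\label{eq:aless}
 \langle\cL f,\psi\rangle=\mathcal V(v,e^{\tau a\cdot x}\psi).
\end{equation}
The same identity \eqref{eq:liouville} shows that
$\Delta(e^{\tau a\cdot x}v)=e^{\tau a\cdot x}\sD^*W\sD v$ in $\Omega$. Define
$y=U^*\sA^*W\sD v\in L^2(\R^3)$. Then
\[
 e^{\tau a\cdot x}Ay=G_\tau*\big(e^{\tau a\cdot x}\sD^*W\sD v\big),
\]
so $e^{\tau a\cdot x}(v+Ay)$ is harmonic in $\Omega$. Apply \eqref{eq:aless} to
$\psi=G_\tau(x-\cdot)$ and let $x$ approach $\partial\Omega$ from outside. This shows
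that $e^{\tau a\cdot x}Ay$ has trace $\mathcal S\cL f$. With $P$ denoting harmonic
extension, we obtain
\[
 v+Ay=h\ \text{ in }\Omega,\qquad h:=e^{-\tau a\cdot x}PBf .
\]
It follows that $(U+K)y=\sA^*W\sD h$. By Lemma \ref{lem:inverse},
\begin{equation}\label{eq:y}
 y=Z\sA^*W\sD h-ZRy .
\end{equation}
Here $y$ depends linearly on $f$, so $f\mapsto Ry$ has rank at most $n:=\rank R$.

We draw two conclusions. First, \eqref{eq:aless} gives
$E_-^*\cL f=\sH^*W\sD(h-Ay)$. Hence
\begin{equation}\label{eq:output}
 E_-^*\cL f=\mathcal Qh+R_1f,\qquad
 \mathcal Q=\big(\sH^*W-X'^*Z\sA^*W\big)\sD,\qquad \rank R_1\le n .
\end{equation}
The operator $\mathcal Q:H^1(\Omega)\to L^2(S_a)$ has Hilbert--Schmidt norm at most
$CN^C$.

Second, if $Ry=0$, then \eqref{eq:y} gives
$\|v\|_{H^1(\Omega)}\le CN^C\|h\|_{H^1(\Omega)}$, and so
$\|f\|\le Ce^{3\tau}\|Bf\|$. Thus $B^*B$ has at most $n$ eigenvalues below
$ce^{-6\tau}$. The same holds for $BB^*$, because $B-I$ is compact. Therefore
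\[
 BB^\dagger-I=-\mu^2(BB^*+\mu^2)^{-1}
 =(\text{norm}\le Ce^{-6\tau})+(\text{rank}\le n).
\]

Now insert $f=B^\dagger E_+\varphi$ in \eqref{eq:output}. Since
$e^{-\tau a\cdot x}PE_+=\cH$, the map $\varphi\mapsto h$ equals $\cH$, up to an
operator of Hilbert--Schmidt norm at most $Ce^{-2\tau}$ and an operator of rank at
most $n$. As $\mathcal Q\cH=\sH^*W\sH-X'^*ZX$, this proves the lemma for the
noise-free operator $\bT^0=E_-^*\cL B^\dagger E_+$.

Finally let $B^\eps=I+\mathcal S\cL^\eps$. Lemma \ref{lem:sat}(i) gives
$\|(B^\eps)^\dagger\|\le\mu^{-1}$ and
\[
 \|(B^\eps)^\dagger-B^\dagger\|\le\mu^{-2}\|\mathcal S\|\,\eps\le C\eps e^{15\tau}.
\]
Since $\|\cL\|_Y\le C$ and $\|E_\pm\|_\HS\le Ce^{2\tau}$, we get
$\|\bT^\eps-\bT^0\|_\tr\le C\eps e^{19\tau}$.
\end{proof}

\subsection{Saturation of the scattering transform}

We first show that the multiple scattering term $X'^*ZX$ is small on average, apart
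from an error of small rank.

\begin{lemma}\label{lem:X}
Each of $X$ and $X'$ can be written as $X_s+X_r$ with
\[
 \E\|X_s\|_\HS^2\le CN\delta^{2/3},\qquad \rank X_r\le CN\delta^{2/3}.
\]
\end{lemma}

\begin{proof}
We treat $X$; the proof for $X'$ is the same. If $\delta=0$, then $W=0$, so assume
$\delta>0$. By Lemma \ref{lem:W},
\[
 \|\sA^*W_1\sH\|_\HS^2\le CN\int_{S_a}\int|m(\tau b+k)|^2\chi(k)^2\,dk\,db .
\]
We average over the orthonormal pairs $(a,b)$. For $|k|\ge3\tau$ we have
$|m(\tau b+k)|^2\le CN^{-2}$. For $|k|<3\tau$ we have $|m|^2\le C/|p|$ and
\[
 |p(\tau b+k)|=2\tau|k|\,\Big|\Big(b\cdot\frac k{|k|}+\frac{|k|}{2\tau},\
 a\cdot\frac k{|k|}\Big)\Big| .
\]
The last factor is distributed as the distance from a uniform point of $S^2$ to a
fixed line. The part of $S^2$ within distance $t$ of any line has area at most
$Ct^{3/2}$. So the reciprocal of this factor has bounded mean. By \eqref{eq:chi},
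\[
 \E\|\sA^*W_1\sH\|_\HS^2\le C\int\chi(k)^2\Big(\frac1{|k|}+\frac1N\Big)dk\le CN\delta^2 .
\]

For $W_2$ we treat high and low frequencies separately. We have
\[
 \|P_h\sA^*W_2\sH\|_\HS^2\le CN^{-2}\cdot N\|W_2\|_2^2\le CN\delta^2 .
\]
Next, $P_l\sA^*W_2\sH$ is the product of $(|W_2|^{1/2}\sA P_l)^*$, a contraction, and
$|W_2|^{1/2}\sH$. The last factor has squared Hilbert--Schmidt norm at most
$CN\|W_2\|_1\le CN$. Apply \eqref{eq:cwikel} to the first factor with
$\theta=\delta^{1/3}$. This gives one part with squared Hilbert--Schmidt norm at most
$CN\delta^{2/3}$ and one part with rank at most $CN\delta^{2/3}$. Since
$\delta\le C$, the lemma follows.
\end{proof}

The potential that the data see at frequency $N$ is
\[
 q^{N}=\Delta g+|\nabla g_N|^2 .
\]

\begin{proposition}\label{prop:T}
For $1\le\nu\le N$ we have
$\E\|\sigma_{\nu^3}(\bT^\eps)-\bQ(q^N)\|_\tr\le CN\vartheta(N,\nu)$, where
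\[
 \vartheta(N,\nu)=\nu^{-1}+\|\nabla g_N-\nabla g_\nu\|_2+\nu^3\delta_N^{2/3}+\eps e^{19N}.
\]
\end{proposition}

\begin{proof}
For harmonic functions, $2\nabla\psi\cdot\nabla\bar\psi'=\Delta(\psi\bar\psi')$. So
\eqref{eq:linear} gives
\[
 \sH^*W_1\sH=\bQ(\Delta g_N+\Delta r)=\bQ(\Delta g).
\]
For any integrable matrix function $V$ we have $\|\sH^*V\sH\|_\tr\le CN\|V\|_1$. By
\eqref{eq:W},
\[
 \|\sH^*W\sH-\bQ(q^N)\|_\tr\le CN\delta .
\]
Put $M=\nu^3$ and $q'=\Delta g+|\nabla g_\nu|^2$. Then
\begin{equation}\label{eq:qq}
 \|\bQ(q^N)-\bQ(q')\|_\tr\le CN\|\nabla g_N-\nabla g_\nu\|_2 .
\end{equation}
By Lemmas \ref{lem:bie} and \ref{lem:X}, the difference $\bT^\eps-\bQ(q')$ is
therefore the sum of an operator of rank at most $CN\delta^{2/3}$ and an operator
whose averaged trace norm is at most $CN\vartheta$. Lemma \ref{lem:sat}(ii) gives
\[
 \E\|\sigma_M(\bT^\eps)-\sigma_M(\bQ(q'))\|_\tr\le CN\vartheta .
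\]

It remains to remove the saturation from $\bQ(q')$. We use \eqref{eq:density}. The
average over $\tau$ removes the square root singularity, and we obtain
\[
 \E\|\bQ(q')\|_\HS^2\le CN\int\frac{|\widehat{q'}(k)|^2}{|k|^2}\,dk
 \le CN\big(\|\nabla g\|_2^2+\||\nabla g_\nu|^2\|_{6/5}^2\big)\le CN\nu^2 .
\]
The last step uses $|\nabla g_\nu|\le C\nu$ and the bounded support of $g_\nu$. By
Lemma \ref{lem:sat}(iii), $\E\|\sigma_M(\bQ(q'))-\bQ(q')\|_\tr\le CN/\nu$. Together
with \eqref{eq:qq} this proves the claim.
\end{proof}

\section{The method as a regularization strategy}\label{sec:strategy}

\begin{proposition}\label{prop:main}
The map $\cR_{\kappa,\varpi}:Y\to L^2(\Omega)$ is continuous. For all
$\gamma\in D(F)$ and all noisy data at level $\eps\ge0$,
\begin{equation}\label{eq:main}
 \|\cR_{\kappa,\varpi}\Lambda^\eps_\gamma-\gamma\|_{L^2(\Omega)}
 \le C\omega_\gamma(1/\kappa)+C\kappa^3\int\vartheta(N,\nu)\,d\varpi .
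\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sat}, $\sigma_{\nu^3}(\bT^\eps)$ depends locally Lipschitz
continuously on the data in trace norm, uniformly in the values of $\tau$ and $a$
that occur. So $q^\eps\in L^\infty(\Omega)$ depends continuously on the data. The
operator in Step 3 is bounded below by $\lambda_*$ and depends continuously on
$q^\eps$. This proves continuity.

Let $\mathfrak e=\omega_\gamma(1/\kappa)+\kappa^3\int\vartheta\,d\varpi$. Both functions
on the left of \eqref{eq:main} are bounded by $\Pi$, so we may assume that
$\mathfrak e$ is smaller than any given constant. In particular $\kappa\ge4/\rho$,
and Section \ref{sec:sat} applies.

We have $|\widehat{q^N}(k)|\le C(1+|k|)$ and $N\ge\kappa^8$. Hence
\[
 \int_{|k|>N}|\widehat{q^N}(k)\hat\eta(k/\kappa)|\,dk\le C\kappa^6N^{-2}\le C/\kappa .
\]
Proposition \ref{prop:T} and \eqref{eq:inversion} now give
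\[
 \Big\|q^\eps-\int(q^N)_\kappa\,d\varpi\Big\|_\infty\le C\mathfrak e .
\]
Put $\bar g=\int(g_N)_\kappa\,d\varpi$. Since
$\|\Delta(g-g_N)_\kappa\|_\infty\le C\kappa^{7/2}\|g-g_N\|_2\le C/\kappa$, we can write
\[
 q^\eps=\Delta\bar g+|\nabla\bar g|^2+\mathsf v+e,\qquad
 \mathsf v=\int(|\nabla g_N|^2)_\kappa\,d\varpi-|\nabla\bar g|^2,\qquad
 \|e\|_\infty\le C\mathfrak e .
\]
By Jensen's inequality, $\mathsf v\ge0$. The function $\bar g$ is the convolution of
$g$ with a probability measure $\mathsf m$ supported in $\{|y|\le2/\kappa\}$. Thus
$\bar g$ vanishes near $\partial\Omega$, we have $\Pi^{-1}\le e^{2\bar g}\le\Pi$, and
\begin{align*}
 \int\mathsf v&\le\|\nabla g\|_2^2-\|\nabla\bar g\|_2^2\\
 &=\frac12\iint\|\nabla g(\cdot-y)-\nabla g(\cdot-y')\|_2^2\,
   d\mathsf m(y)\,d\mathsf m(y')\le C\omega_\gamma(1/\kappa)^2 .
\end{align*}

We may assume $\|e\|_\infty\le\lambda_*$. For real $\phi\in H^1_0(\Omega)$ and
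$z=e^{\bar g}\phi$,
\[
 \int|\nabla z|^2+q^\eps z^2
 =\int e^{2\bar g}\big(|\nabla\phi|^2+(\mathsf v+e)\phi^2\big)
 \ge\big(\Pi^{-2}\lambda(0)-\lambda_*\big)\int z^2=\lambda_*\int z^2 .
\]
So the shift in Step 3 vanishes. Write the solution of Step 3 as
$w=e^{\bar g}(1-\phi)$ with $\phi\in H^1_0(\Omega)$. Testing its equation with
$e^{\bar g}\phi$ gives
\[
 \int e^{2\bar g}|\nabla\phi|^2=\int e^{2\bar g}(\mathsf v+e)(\phi-\phi^2)
 \le\frac\Pi4\int\mathsf v+C\|e\|_\infty\|\phi\|_2
   +\frac12\int e^{2\bar g}|\nabla\phi|^2 .
\]
Here we used $\mathsf v\ge0$ and $\phi-\phi^2\le1/4$. Hence
$\|\phi\|_{H^1}\le C\mathfrak e$. Since $\|g-\bar g\|_2\le C/\kappa$, we obtain
$\|w-\gamma^{1/2}\|_2\le C\mathfrak e$. Truncation does not increase this error, and
\eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) For a general $\gamma\in H^1$ we do not know at which scales $\vartheta$ is
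small. We therefore average over many scales, which share the finite energy of $g$.
Given $\alpha>0$, set
\begin{equation}\label{eq:para}
\begin{gathered}
 \kappa=\max(2,\lceil1/\alpha\rceil),\qquad \nu_1=\kappa^8,\qquad
 \nu_{j+1}=\big(2^{\nu_j^{12}}\nu_j\big)^4,\\
 \varpi\big(\{(2^l\nu_j,\nu_j)\}\big)=\kappa^{-8}\nu_j^{-12}
 \qquad(1\le j\le\kappa^8,\ 1\le l\le\nu_j^{12}),
\end{gathered}
\end{equation}
and $\cR_\alpha=\cR_{\kappa,\varpi}$. We bound the average of each term of
$\vartheta$. Clearly $\nu_j^{-1}\le\kappa^{-8}$.

The definition of $\delta_N$ gives $\sum_l\delta_{2^l\nu_j}^2\le C$. By H\"older's
inequality, the average over $l$ of $\nu_j^3\delta_{2^l\nu_j}^{2/3}$ is at most
$C\nu_j^3\nu_j^{-4}\le C\kappa^{-8}$.

Let $N=2^l\nu_j$, so that $N^2\le\nu_{j+1}^{1/2}$. The multiplier
$\hat\eta(k/N)-\hat\eta(k/\nu_j)$ is $O(\nu_j^{-1/2})$ outside the shell
$\Sigma_j=\{\nu_j^{1/2}\le|k|<\nu_{j+1}^{1/2}\}$. Hence
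\[
 \|\nabla g_N-\nabla g_{\nu_j}\|_2^2\le C\nu_j^{-1}+C\int_{\Sigma_j}|k|^2|\hat g|^2\,dk .
\]
The $\kappa^8$ shells are disjoint. So the average of
$\|\nabla g_N-\nabla g_\nu\|_2$ is at most $C\kappa^{-4}$.

Let $N(\kappa)$ be the largest value of $N$ in \eqref{eq:para}. Proposition
\ref{prop:main} gives
\[
 \|\cR_\alpha\Lambda^\eps_\gamma-\gamma\|_2
 \le C\omega_\gamma(1/\kappa)+C\kappa^3\eps e^{19N(\kappa)} .
\]
With $\eps=0$ this shows that $\cR_\alpha$ is a regularization strategy. Let
$\alpha(\eps)=1/\kappa$, where $\kappa\ge2$ is the largest integer with
$\eps\kappa^4e^{19N(\kappa)}\le1$. If there is none, put $\alpha(\eps)=1/2$; the
claimed bound is then trivial. We have $\alpha(\eps)\to0$ as $\eps\to0$, and (a)
follows.

(b) Put $t=s-1\in(0,1/2]$. Let $\varpi$ be the unit mass at $(N,\nu)$, where
\begin{equation}\label{eq:parb}
 N=\max\big(1,\tfrac1{20}|\log\eps|\big),\qquad \nu=N^{t/6},\qquad \kappa=N^{t^2/24}.
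\end{equation}
Then $N\ge\nu=\kappa^{4/t}\ge\kappa^8$. The bound on $\|g\|_{H^s}$ gives
\[
 \delta_N\le CN^{-t},\qquad \|\nabla g_N-\nabla g_\nu\|_2\le C\nu^{-t},\qquad
 \omega_\gamma(1/\kappa)\le C\kappa^{-t}.
\]
Also $\eps e^{19N}\le Ce^{-N}$. Therefore $\vartheta\le C\nu^{-t}=C\kappa^{-4}$. By
\eqref{eq:main} the error is at most $C\kappa^{-t}=CN^{-\beta}$. For the stability
estimate, note that $\Lambda_{\gamma_2}$ is noisy data at level $\eps$ both for
$\gamma_1$ and for $\gamma_2$, and use the triangle inequality.
\end{proof}

\section{Exceptional frequencies}\label{sec:exc}

We detect exceptional frequencies by a change of sign of a real determinant. A
related test is used in the plane in \cite{LV}. The example is a thin, highly
conducting wire, the classical way of producing a nonlocal interaction in three
dimensions \cite{CS}.

Fix $a=e_3$ and write $B_\tau$ for $B$. For $\tau=0$ we use the Newtonian kernel
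$G_0$. Let $h\in H^1(\Omega)$ be harmonic, and let $\phi\in\dot H^1(\R^3)$ solve
$\nabla\cdot(\gamma\nabla\phi)=-\nabla\cdot((\gamma-1)\nabla h)$. The trace of
$h+\phi$ solves $B_0f=h$. So $B_0$ is onto, and hence invertible. Put
\[
 \cM_\gamma(h,h')=\langle\cL B_0^{-1}h,h'\rangle
 =\int(\gamma-1)\nabla(h+\phi)\cdot\nabla\bar h' .
\]
For $\gamma\ge1$ this form is given by
\begin{equation}\label{eq:var}
 \cM_\gamma(h,h)=\min_{\phi\in\dot H^1(\R^3)}
 \Big\{\int(\gamma-1)|\nabla(h+\phi)|^2+\int|\nabla\phi|^2\Big\}.
\end{equation}
For $\xi\in\R^2$ let $e^\pm_\xi(x)=e^{\pm|\xi|x_3+i\xi\cdot x'}$, and let
$d\mathsf n=d\xi/(8\pi^2|\xi|)$. By \eqref{eq:faddeev},
\[
 \Gamma_\tau(x-y)=\int_{|\xi|<\tau}e^+_\xi(x)\overline{e^-_\xi(y)}\,d\mathsf n(\xi),
 \qquad B_\tau=(I-\Gamma_\tau\cL B_0^{-1})B_0 .
\]
So $B_\tau$ fails to be invertible exactly when
$d_\gamma(\tau):=\det(I-\Gamma_\tau\cL B_0^{-1})$ vanishes. This determinant is
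real, because the operators preserve real functions. It equals $\det(I-\mathbf M)$,
where $\mathbf M$ has the continuous kernel $\cM_\gamma(e^+_{\xi'},e^-_\xi)$ on
$L^2(\{|\xi|<\tau\},\mathsf n)$.

Consequently $d_\gamma$ does not depend on $\Omega$, it is continuous in $\tau$, and
$d_\gamma(0)=1$. For fixed $\tau$ it is continuous under almost everywhere
convergence of conductivities with common bounds and a common compact support of
$\gamma-1$. Replacing $\gamma$ by $\gamma((x-x_0)/\ell)$ replaces $d_\gamma(\tau)$
by $d_\gamma(\ell\tau)$.

\begin{lemma}\label{lem:dumbbell}
There is $\gamma_*\ge1$ with $\gamma_*-1\in C_c^\infty(\R^3)$ and
$d_{\gamma_*}(1)<0$.
\end{lemma}

\begin{proof}
Let $L$ be large, $z=(\pi,0,L)$ and $\varsigma=e^{-3L/4}$. Let $D$ be the union of
the balls of radius $\varsigma$ centred at $0$ and $z$. Define a Hermitian form by
\[
 \cM_\infty(h,h)=\min\Big\{\int|\nabla\phi|^2:\ \phi\in\dot H^1(\R^3),\
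 h+\phi\text{ equals a single constant on }D\Big\}.
\]
This form is a limit of forms $\cM_\gamma$. To see this, join the two balls by a
thin straight tube. Take $\gamma=1+t\psi$, where $\psi\ge0$ is smooth and is positive
exactly on the open union of the balls and the tube. As $t\to\infty$, the minimum in
\eqref{eq:var} increases to the minimum under the constraint that $h+\phi$ is
constant on this union. Then let the radius of the tube tend to zero. The constraint
on the tube disappears, because a segment has zero capacity. Indeed, if $\phi$ is
the minimizer for $D$ and $h+\phi=c_0$ on $D$, then $\phi-\chi_0(h+\phi-c_0)$ is
admissible for any cutoff $\chi_0$ equal to one on the tube. The function $h+\phi$
is locally bounded, and $\|\chi_0\|_{H^1}$ can be made to tend to zero. The kernels
converge boundedly, so the determinants converge. It suffices to show that the
determinant for $\cM_\infty$ at $\tau=1$ is negative.

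On each ball, split $h$ into its value at the centre and a remainder. The remainder
has an extension of energy at most $C\varsigma^3\|h\|^2_{C^1(D)}$. With
$\mathsf l(h)=h(z)-h(0)$ we get
\begin{gather*}
 \cM_\infty(h,h')=c_\varsigma\,\mathsf l(h)\overline{\mathsf l(h')}+\cM'(h,h'),\\
 |\cM'(h,h')|\le C\varsigma^2\|h\|_{C^1(D)}\|h'\|_{C^1(D)} .
\end{gather*}
Here $c_\varsigma$ is the capacitance between the two balls, which is comparable to
$\varsigma$. For $|\xi|<1$ we have $\|e^+_\xi\|_{C^1(D)}\le Ce^L$ and
$\|e^-_\xi\|_{C^1(D)}\le C$. So the kernel of the operator $\mathbf M'$ associated
with $\cM'$ is $O(e^{-L/2})$, and $\det(I-\mathbf M')\to1$ as $L\to\infty$. The
formula for a perturbation of rank one gives
\begin{align*}
 \frac{\det(I-\mathbf M)}{\det(I-\mathbf M')}
 &=1-c_\varsigma\int_{|\xi|<1}\mathsf l(e^+_\xi)\overline{\mathsf l(e^-_\xi)}\,d\mathsf n
   +O(\varsigma^3e^{2L})\\
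 &=1+c_\varsigma\big(\Gamma_1(z)+\Gamma_1(-z)-2\Gamma_1(0)\big)+O(e^{-L/4}).
\end{align*}
By \eqref{eq:faddeev}, the values $\Gamma_1(0)$ and $\Gamma_1(-z)$ are bounded, while
$\Gamma_1(z)\sim J_0(\pi)e^L/(4\pi L)$. Since $J_0(\pi)<0$, the right side tends to
$-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
(a) The function $d_{\gamma_*}$ has a zero in $(0,1)$. Scale and translate
$\gamma_*$ so that $\gamma_*-1$ is supported in $\Omega$.

(b) For a real compact operator $\mathcal C$ with $I+\mathcal C$ invertible, let
$\operatorname{ind}(I+\mathcal C)=\pm1$ be the Leray--Schauder index. It is the
parity of the number of eigenvalues of $\mathcal C$ below $-1$, counted with
algebraic multiplicity. The index is multiplicative and locally constant, and it is
the sign of the determinant when $\mathcal C$ is of trace class.

Let $\gamma$ be smooth, with potential $q=\gamma^{-1/2}\Delta\gamma^{1/2}$. The
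Liouville substitution gives $\cM_\gamma(h,h')=\langle q(I+G_0q)^{-1}h,h'\rangle$.
On $L^2(\Omega)$ we have
\[
 I+G_\tau q=\big(I-\Gamma_\tau q(I+G_0q)^{-1}\big)(I+G_0q).
\]
The first factor has determinant $d_\gamma(\tau)$. The second has index one, since
it stays invertible along the path of conductivities $\gamma^t$, $0\le t\le1$.
Moreover $G_\tau q$ and the real compact operator $U^*AqA$ have the same nonzero
eigenvalues, with multiplicities. So $d_\gamma(\tau)\ne0$ exactly when $I+U^*AqA$ is
invertible, and then
\begin{equation}\label{eq:index}
 \operatorname{sign}d_\gamma(\tau)=\operatorname{ind}(I+U^*AqA).
\end{equation}
By \eqref{eq:level} and Cwikel's theorem, $\|AqA\|\le C\tau^{-1/2}\|q\|_2$.

Choose $t_0\in(0,1)$ with $d_{\gamma_*}(t_0)>0$. Choose disjoint balls with centres
$x_j$ in a fixed compact subset of $\Omega$. Starting from $\gamma^{(0)}=1$, define
\[
 \gamma^{(j)}(x)=\gamma^{(j-1)}(x)+\gamma_*\big((x-x_j)/\ell_j\big)-1,
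\]
where $\ell_j\le2^{-j}$ is so small that the new term is supported in the $j$th
ball. The potentials of the terms add. At $\tau=t/\ell_j$ with $t\in\{t_0,1\}$, the
operator $U^*AqA$ of the new term is unitarily equivalent, by a dilation and a
translation, to that of $\gamma_*$ at frequency $t$. The operator of
$\gamma^{(j-1)}$ has norm $O(\ell_j^{1/2})$. By \eqref{eq:index}, for small
$\ell_j$,
\[
 d_{\gamma^{(j)}}(t_0/\ell_j)>0>d_{\gamma^{(j)}}(1/\ell_j).
\]
By continuity in $\gamma$, we can also take $\ell_j$ so small that each of the
finitely many values obtained at earlier steps changes by a relative amount less
than $4^{-j}$. Then all these strict inequalities hold for
$\gamma=\lim\gamma^{(j)}$. So $d_\gamma$ has a zero in $(t_0/\ell_j,1/\ell_j)$ for
every $j$. Finally $1\le\gamma\le\max\gamma_*$, and for $0\le s<3/2$ the $j$th term
has $H^s$ norm $O(\ell_j^{3/2-s})$, which is summable.
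\end{proof}

\section{Conclusions}

Exceptional frequencies occur in the three-dimensional Calder\'on problem, and for
rough conductivities they cannot be avoided by taking the frequency large. They do
not prevent direct reconstruction. For an $H^1$ conductivity they affect only a
small proportion of the incident waves at each large frequency, and saturating the
scattering transform makes this part harmless without identifying it. The result is
a direct, admissible regularization strategy on $H^1\cap L^\infty$, with logarithmic
rates on $H^s$ for every $s>1$. The optimal rates, the treatment of jumps across
surfaces, and a numerical study of the method are not addressed here.

\end{document}
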